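\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{Thm}[prop]{Theorem}

\begin{document}

\title{Canonical CAT(0) Metrics on Busemann Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a geodesically complete Busemann polyhedron with $C^1$ norms, of any
dimension, becomes CAT(0) when each norm is replaced by a canonically associated
Euclidean norm. Hence groups acting geometrically on such polyhedra are CAT(0) groups,
and rank rigidity extends to this setting. The main tool is a splitting lemma for
Busemann cones.
\end{abstract}

\maketitle

\section{Introduction}

Geodesics in this paper have constant speed, and a map is \emph{affine} if it takes
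geodesics to geodesics. A geodesic space is \emph{Busemann} if the distance between any two
geodesics is a convex function of time. It is \emph{geodesically complete} if every segment
extends to a line. CAT(0) spaces are Busemann, and so are strictly convex normed spaces.
We study whether a Busemann space is a CAT(0) space whose norms have been changed.

For smooth spaces it is. Ivanov and Lytchak \cite{IL} proved that a Busemann Finsler manifold is
Berwald, and that it has the geodesics of a nonpositively curved Riemannian metric; see also
\cite{Sz}. In the other direction, affine images of CAT(0) spaces are well understood.
For a proper, geodesically complete CAT(0) space with a geometric group action, Bennett, Mooney
and Spatzier \cite{BMS} showed that a continuous affine map to a CAT(0) space is a dilation unless
the domain is a product. Lenze \cite{Len} allowed arbitrary targets, and found only higher rank
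symmetric spaces and buildings in addition. Very recently Cavallucci, Lytchak and Stadler
\cite{CLS} settled the conjecture behind these results: these are the only such spaces
without a rank one isometry.

Singular Busemann spaces are more varied. The wedge of two non-Euclidean strictly convex planes is
Busemann, but is not affinely equivalent to a CAT(0) space. Haettel, Hoda and Petyt \cite{HHP}
showed that the $\ell^p$ metrics on CAT(0) cube complexes are Busemann for $1<p<\infty$.
Burago and Ivanov \cite{BI} proved a Cartan--Hadamard theorem for polyhedra built from normed
cells, and Fujioka and Gu \cite{FG} developed a local structure theory for geodesically complete
Busemann spaces. These works do not construct a CAT(0) metric from a Busemann one.

A \emph{normed polyhedron} is a connected, locally finite, finite-dimensional complex of convex
polyhedra in normed spaces, glued along faces by affine isometries, whose length metric is
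complete. We call it \emph{smooth} if all its norms are $C^1$ away from the origin.
The maximal cells may have different norms and different dimensions.

\begin{Thm}[Main Theorem]\label{main}
Let $X$ be a smooth, geodesically complete Busemann polyhedron. Then its norms can be replaced by
Euclidean norms so that the resulting polyhedron $X_E$ is CAT(0). The new norm of a maximal cell
depends only on its old norm. Every isometry of $X$ is an isometry of $X_E$, and the identity
$X\to X_E$ is bi-Lipschitz with a constant depending only on $\dim X$.
\end{Thm}

No group action is assumed. When there is one, we get two applications, the second by way of
\cite{CLS}.

\begin{corollary}[Busemann Groups]\label{groups}
A group acting geometrically on a smooth, geodesically complete Busemann polyhedron acts
geometrically on a CAT(0) Euclidean polyhedron of the same dimension.
\end{corollary}

\begin{corollary}[Rank Rigidity]\label{rank}
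Let $\Gamma$ act geometrically on a smooth, geodesically complete Busemann polyhedron $X$ which is
not a point. Then one of the following holds.
\begin{enumerate}
\item Some element of $\Gamma$ has an axis which bounds no normed half-plane.
\item $X_E$ is a Euclidean building of higher rank, and the identity $X_E\to X$ is affine.
\item $X$ is a product of two unbounded convex subspaces, and its geodesics are the pairs of
geodesics of the factors.
\end{enumerate}
\end{corollary}

Under the usual regularity assumption of Finsler geometry, the two metrics are more closely related.

\begin{Thm}[Finsler Polyhedra]\label{finsler}
In the Main Theorem, suppose that the square of each norm is $C^2$ with positive definite Hessian
away from the origin. Then $X$ and $X_E$ have the same unparametrized geodesics.
\end{Thm}

The proof starts from a rigidity property of singular faces. If the geodesics between an open set
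of pairs of points pass through a face with direction space $V$, then, apart from a trivial
exception, each adjacent normed space splits as $V\oplus U$ and $\|v+u\|$ depends only on $v$ and
$\|u\|$ (Lemma~\ref{sharp}). This is a Busemann version of the arguments with involutive sets in
\cite{Lyt,BMS} and \cite[\S5.1]{CLS2}. In Section~2 we show that two such subspaces $U$ can overlap
only inside an $\ell^p$-sum. This lets us define Euclidean norms which agree on common faces.

It remains to prove that the tangent cones of $X_E$ are CAT(0). Our Splitting Lemma turns a suitable
subspace $U$ into a local product decomposition. Its leaves sweep out a convex product, which can be
cut off much like the carrier of a hyperplane in a cube complex. When nothing is left to cut off,
either the two metrics have the same unparametrized geodesics or all norms are $\ell^p$. In the last
case the cone comes from a modular semilattice, and a theorem of Hirai \cite{Hir} applies.

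We do not know whether the Main Theorem holds for all proper, geodesically complete Busemann spaces.
Our proof uses the polyhedral structure, smoothness and geodesic completeness throughout.

\section{Normed Spaces}

\subsection{Blocks}

Normed spaces are finite-dimensional, smooth and strictly convex, and exponents lie in
$(1,\infty)$. Let $D(x)$ be the derivative of the norm at $x\ne0$. For distinct unit vectors,
$(D(u)-D(u'))(u-u')>0$.

A nonzero subspace $U$ of a normed space $P$ is a \emph{block} if it has a complement $W$ such that
$\|u+w\|$ depends only on $\|u\|$ and $w$. A block is a \emph{mirror} if $\dim U=1$ and a
\emph{module} if $\dim U\ge2$. The map $r_U(u+w)=-u+w$ is an isometry. We fix an inner product
invariant under all linear isometries of $P$. Then $W=U^\perp$, and we write $x=x_U+x_W$.
The number $\|u+w\|$ is strictly increasing in $\|u\|$, and for fixed $u$ it is minimal only at
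$w=0$. For $u\neq 0$ the functional $D(u)$ vanishes on $W$, and
\begin{equation}\label{grad}
D(u+w)=\lambda D(u)+\mu ,
\end{equation}
where $\lambda>0$ and $\mu$ depend only on $(\|u\|,w)$, and $\mu$ vanishes on $U$.

A block of a block is a block, and $\ell^p$-summands are blocks. For $p\ne2$, the blocks of
$\ell^p_n$ are the coordinate subspaces and the lines $\R(e_i\pm e_j)$. Indeed, $r_U$ is a signed
permutation, so $U$ is spanned by disjointly supported vectors $e_k$ and $e_i\pm e_j$. If $e_i-e_j$
occurred together with another of these, adding $e_i+e_j\in W$ to each (scaled to the same norm)
would give $2^p=4$.

A \emph{move} replaces the component of a vector in a block by another vector of that block with the
same norm. Let $Q$ be a sum of blocks. Moves in these blocks preserve the norm of a vector, the norm
of its $Q$-component, and its $Q^\perp$-component. So $Q$ is a block if moves carry each vector of
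$Q$, possibly in the limit, into one fixed ray.

Two blocks \emph{overlap} if they are neither nested nor orthogonal. Step~1 below is a form of
Gorman's theorem on separable utility functions \cite{Gor}.

\begin{lemma}[Overlap Lemma]\label{overlap}
Suppose a module $U$ overlaps a block $U'$. Then $Q=U+U'$ is a module, and for some $p$ the space $U$
is a nontrivial $\ell^p$-sum and an $\ell^p$-summand of $Q$. If $U'$ is also a module, then
\[
Q=B\oplus_pC\oplus_pC'\oplus_pH,\qquad U=B+C+(U\cap H),\qquad U'=B+C'+(U'\cap H),
\]
where either $H=0$, or $p=2$ and $H$ is Euclidean.
\end{lemma}

\begin{proof}
Let $W,W'$ be the complements and $\pi,\pi'$ the projections onto $U,U'$. Put $B=U\cap U'$,
$C=U\cap W'$, $C'=W\cap U'$, and let $H$ be the orthogonal complement of their sum in $Q$.
By the theory of principal angles, $H=A\oplus A'$ with $A=U\cap H$ and $A'=U'\cap H$. Moreover,
$\pi$ maps $A'$ isomorphically to $A$, and $\pi'$ maps both $A$ and $W\cap H$ isomorphically to $A'$.

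{\bf Step 1: the case $H=0$.} Here $B,C,C'\ne0$. For $c\in C$ and $c'\in C'$, the number $\|c+c'\|$ is
a function $\|c\|\circ\|c'\|$ of the two norms. For $b\in B$, moves give
$\|c+b\|=\|c\|\circ\|b\|$, $\|b+c'\|=\|b\|\circ\|c'\|$ and
\[
(\|c\|\circ\|b\|)\circ\|c'\|=\|c+b+c'\|=\|c\|\circ(\|b\|\circ\|c'\|).
\]
A continuous, strictly increasing, homogeneous, associative operation on $[0,\infty)$ with unit $0$
has the form $(s^p+t^p)^{1/p}$ \cite{Acz,Boh}. Two moves carry any vector of $Q$ into a given ray of
$B$, so $Q$ is a module. From now on $H\ne0$.

{\bf Step 2: for $0\ne d\in A$, the space $Z=C+\R d$ is a block.}
Put $y=\pi'd$ and choose $w\in W$ with $\pi'w=y$. Then $K=\pi\bigl((B+A')\cap\ker D(y)\bigr)$ is a
hyperplane of $B+A$. We claim that $D(u)=D(u')$ on $K$ whenever $u\neq u'$ are unit vectors of $U$
with $u-u'\in Z$.

The affine space $u+Z$ meets the unit sphere transversally at $u'$. So there are unit vectors
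$u_\epsilon\in u+C+\R(d+\epsilon u)$ tending to $u'$ as $\epsilon\to0$. The vectors
$\pi'(w+\epsilon u)$ and $\pi'(w+\epsilon u_\epsilon)$ are positive multiples of each other. By
\eqref{grad} for $U'$, both $D(w+\epsilon u)$ and $D(w+\epsilon u_\epsilon)$ restrict on $U'$ to
multiples of $D(y+\epsilon\pi'u)$. By \eqref{grad} for $U$, so does $D(u)-D(u_\epsilon)$. Thus
$D(u)-D(u')$ vanishes on $U'\cap\ker D(y)$. It also vanishes on $W$, and the claim follows.

Strict convexity now gives $K\cap Z=0$, so $U=K\oplus Z$. Fix unit vectors $k\in K$, $z\in Z$. For
$|t|<1$ let $r(t)>0$ be such that $u=tk+r(t)z$ is a unit vector. By the claim, $g(t)=D(u)(k)$ does not
depend on $z$. From $D(u)(u)=1$ and $D(u)(k+r'z)=0$ we get $r'/r=-g/(1-tg)$, and $r(0)=1$. So $r$ does
not depend on $z$. As $t\to\pm1$ it tends to $0$ for one of $\pm z$, hence for both. Therefore
$\|tk+sz\|$ does not depend on $z$, and $Z$ is a block of $U$.

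{\bf Step 3: every line $\R d\subset A$ is a mirror.} If $C=0$ this is Step~2. Otherwise
$C+\R d$ and $C+\R r_{U'}d$ are overlapping modules. If $d\perp r_{U'}d$, Step~1 applied to this pair
shows that $\R d$ is a mirror. If not, Step~2 applied to this pair shows it, because the subspace
playing the role of $C$ is then zero. The lines of $A'$ are mirrors too, by symmetry or because
$U'=A'$ is a mirror.

{\bf Step 4: the case $\dim A=1$.} Let $a$ span $A$ with $\langle a,a\rangle=1$, and put $Z=B+C\ne0$
and $a_0=r_{A'}a$. If $a_0\perp a$, Step~1 for $U$ and $Z+\R a_0$ shows that
$U+H=Z\oplus_p\R a\oplus_p\R a_0$ is a module.

Suppose instead that $k=\langle a,a_0\rangle\neq0$. Put $a_1=a$ and $a_{-1}=2ka_0-a$. Reflections in
mirrors of $H$ fix $Z$ and carry $a$ to each $a_i$, so each $Z+\R a_i$ is a module. Fix
$0\ne z\in Z$ and let $\kappa(s)=D(z+sa)(a)/D(z+sa)(z)$. For $y\in H$, \eqref{grad} gives
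\[
D(z+y)(a_i)/D(z+y)(z)=\kappa(\langle y,a_i\rangle).
\]
Since $a_1,a_{-1}$ are independent with sum $2ka_0$, we get
$\kappa(s)+\kappa(t)=2k\,\kappa((s+t)/2k)$ for all $s,t$. As $\kappa(0)=0$, the function $\kappa$ is
additive, hence linear. So on $\R z+H$ the norm has the level sets of a quadratic form for which
$z\perp H$. It follows that $H$ is Euclidean and $U+H=Z\oplus_2H$. Alternating moves in $U$ and
$Z+\R a_0$ carry each vector of $U+H$ into a given ray of $Z$ in the limit. So $U+H$ is a module.

If $U'$ is a mirror, we are done. Otherwise we may exchange $U$ and $U'$. Then $H$ is an
$\ell^p$-plane with coordinate axis $A$, and an $\ell^{p'}$-plane with coordinate axis $A'$. For
$p\ne2$ the axes are the only directions where the unit circle fails to have finite positive
curvature. So $H$ is a Euclidean module.

{\bf Step 5: conclusion.} If $\dim A\ge2$, the reflections of Step~3 generate $O(H)$. To see this,
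adjoin the vectors of a basis of $A'$ to $A$ one at a time, and recall that for $n\ge3$ the
orthogonal groups of two distinct hyperplanes generate $O(n)$. So in all remaining cases $H$ is a
Euclidean module. Then $U=(B+C)\oplus_2A$, trivially or by Step~1 for $U$ and $H$. Likewise
$U'=(B+C')\oplus_2A'$. Moves in $U$, $U'$ and $H$ carry $b+c+c'+h$ to the vector of squared norm
$\|b+c\|^2+\|c'\|^2+\|h\|^2$ in a given ray of $H$. So $Q$ is a module. Exchanging $U$ and $U'$ in this
formula gives $\|b+c\|^2=\|b\|^2+\|c\|^2$.
\end{proof}

\subsection{The Euclidean Norm}

Let $U$ be a block and $e\in U$ a unit vector. The \emph{collapse} of $U$ is $P_U=\R e\oplus W$. Up to
an isometry fixing $W$, it does not depend on $e$. Directly from the definition, the blocks of $P$ which
contain $U$ or are orthogonal to it correspond to the blocks of $P_U$ which contain $e$ or are
orthogonal to it. Call $P$ \emph{prime} if it has no proper module.

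\begin{lemma}\label{euclid}
One can assign to each $P$, naturally under isometries, a Euclidean norm $E_P$ and the isometry class of
a prime space, the \emph{skeleton} of $P$, with these properties.
\begin{enumerate}
\item For each block $U$, we have $E_P(u+w)^2=E_{P_U}(e)^2E_U(u)^2+E_{P_U}(w)^2$.
\item A prime space is its own skeleton. If $U\ne P$, then $P$ and $P_U$ have the same skeleton.
\item A nontrivial sum $P_1\oplus_pP_2$ has skeleton $\ell^p_2$, and its Euclidean norm is the
orthogonal sum of $E_{P_1}$ and $E_{P_2}$. If $P$ is Euclidean, then $E_P$ is its norm.
\end{enumerate}
The two norms on $P$ are equivalent with a constant depending only on $\dim P$.
\end{lemma}

\begin{proof}
We use induction on the dimension. On a line take the given norm, on $\ell^p_2$ the standard Euclidean
norm, and on any other prime space the norm of the John ellipsoid. If $P$ has a proper module $U$, use
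(1) and (2) as definitions. When $P=U\oplus_pW$, collapsing $W$ as well shows that these definitions
give the answer in (3).

We check that another proper module $U'$ gives the same result. If the two are nested, then by induction
both results are obtained by collapsing the smaller and then the larger. If they are orthogonal, both
are obtained by collapsing the two. If they overlap and $U+U'\ne P$, compare each with the module
$U+U'$. If they overlap and $U+U'=P$, then by Lemma~\ref{overlap} both give the skeleton $\ell^p_2$ and
the orthogonal sum of $E_B$, $E_C$, $E_{C'}$ and the norm of $H$.

For mirrors, (1) holds by naturality. The last claim follows from John's theorem and induction.
\end{proof}

\subsection{Isolated Modules}

A module is \emph{$p$-linked} if it is a proper $\ell^p$-summand of another module. It is
\emph{isolated} if there is no $p$ for which it is $p$-linked and has skeleton $\ell^p_2$. By
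Lemma~\ref{overlap}, an isolated module overlaps no block. In particular, $P$ has finitely many
isolated modules.

\begin{lemma}\label{isolated}
\begin{enumerate}
\item Let $U$ be a module and $U'$ a block with $U'\subsetneq U$ or $U'\perp U$. Then $U$ is isolated
if and only if the corresponding module of $P_{U'}$ is isolated.
\item If $P$ has no proper isolated module, then $P$ is prime or isometric to some $\ell^p_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two modules have the same skeleton. Suppose one of them is a proper $\ell^p$-summand of a module
$Q$. If $Q$ overlaps $U'$ (respectively $\R e$), replace $Q$ by the sum of the two. By
Lemma~\ref{overlap} the old $Q$ is an $\ell^q$-summand of the new one, and $q=p$ because the old $Q$ has
only one skeleton. Now $Q$ contains $U'$ (respectively $\R e$) or is orthogonal to it. Its counterpart
shows that the other module is $p$-linked.

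(2) We may assume $\dim P\ge2$. Let $U$ be minimal among the modules which overlap no block. A proper
module $U_1$ of $U$ overlaps some block $U'$, and necessarily $U'\subset U$.

Suppose $U$ is a nontrivial $\ell^p$-sum, and let $U_1$ be an $\ell^p$-indecomposable summand. If
$\dim U_1\ge2$, apply Lemma~\ref{overlap} to $U_1$ and $U'$. The exponent is $p$, since
$U_1+U'\subset U$, so $U_1$ decomposes. This is impossible, and so $U=\ell^p_m$. If $U\oplus_pB$ were a
larger module, the block $\R e_1+B$ would overlap $U$. So $U$ is isolated.

Suppose $U$ is not a nontrivial $\ell^p$-sum for any $p$. For a maximal proper module $U_1$ we would have
$U_1+U'=U$, contrary to Lemma~\ref{overlap}. So $U$ is prime and is no $\ell^p_2$. Again $U$ is isolated.
In both cases the hypothesis gives $U=P$.
\end{proof}

\section{Busemann Cones}

\subsection{Tools From Busemann Spaces}

In a Busemann space geodesics are unique and depend continuously on their endpoints, local geodesics are
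geodesics, and the distance to a convex set is convex. A bounded convex function on a line is constant.
Thus:
\begin{itemize}
\item[($*$)] if a geodesically complete convex set meets a closed convex set $Y$ and stays within bounded
distance of it, then it lies in $Y$.
\end{itemize}
In a Busemann polyhedron, segments in the interior of a maximal cell are geodesics. So cells are convex
and isometrically embedded, and their norms are strictly convex.

A \emph{Busemann cone} is a smooth, geodesically complete Busemann polyhedron $T$ made of finitely many
convex cones with a common apex $0$. We always write $V$ for its smallest face. This is a linear space,
and it acts on $T$ by translations. We write $P_\sigma$ for the normed space spanned by a maximal cell$\sigma$. A small ball about a point $x$ of the polyhedron $X$ is isometric to a ball about the apex of a
Busemann cone $T_x$. For $y\in T\setminus V$, the cone $T_y$ has fewer cells than $T$, and its smallest
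face contains $V$ and $y$.

A geodesic meets each cell in an interval. So it is piecewise linear, and a ray eventually has the form
$t\mapsto p+tb$ with $b$ in a cell. For $\xi\in P_\sigma$ define
\[
f_\xi\colon V\to\R,\qquad f_\xi(v)=\|\xi+v\|.
\]
This function plays the part of the rescaling function in \cite{BMS}.

\begin{lemma}\label{integral}
Along a geodesic $c$ of $T$, the function $f_{c'(t)}$ is independent of $t$. For $v\in V$, the curve
$t\mapsto c(t)+tv$ is a geodesic.
\end{lemma}

\begin{proof}
Extend $c$ to a line, with final velocity $b$. The function $t\mapsto d(c(t),c(t+h)+hv)$ is convex and
bounded, hence constant. For large $t$ it equals $|h|f_b(v)$. Both claims follow.
\end{proof}

A \emph{splitting} of $T$ is a piecewise linear identification $T=A\times C$ with a product of cones such
that:
\begin{itemize}
\item the geodesics of $T$ are the pairs of geodesics;
\item the \emph{leaves} $A\times\{c\}$ and $\{a\}\times C$ are isometric copies of $A$ and $C$;
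\item in each maximal cell, the leaves are parallel to a block $U$ and to its complement $W$.
\end{itemize}
A splitting is determined by its block in one cell. Indeed, the two leaves through an interior point of
that cell are the unions of the geodesics from it tangent to $U$ and to $W$. By ($*$) they determine all
other leaves.

\begin{lemma}\label{flatfactor}
Suppose that $V_0\subset V$ is a block of every $P_\sigma$, or the complement of a block of every
$P_\sigma$. Then $T$ splits with $V_0$ as one factor.
\end{lemma}

\begin{proof}
The $V_0$-component of $\xi$ is minus the minimum point of $f_\xi|_{V_0}$. So it defines a map
$p\colon T\to V_0$. By Lemma~\ref{integral}, both $p$ and $y\mapsto y-p(y)$ are affine.
\end{proof}

\subsection{Sharp Faces}

Suppose $T\ne V$. Call $V$ \emph{sharp} if the set of pairs $(x,y)$ whose geodesic meets $V$ has
nonempty interior. If $V$ is not sharp, every segment is a limit of segments avoiding $V$. In that case
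$T\setminus V$ is connected, and so $V$ has codimension at least two in each maximal cell.

\begin{lemma}[Sharp Faces]\label{sharp}
Let $V$ be sharp. Then either $T$ is a normed space, or there is a normed space $O=V\oplus\R e$ with the
following property. Each $P_\sigma$ has a block $U_\sigma$ with complement $V$, whose collapse is
isometric to $O$ by a map fixing $V$.
\end{lemma}

\begin{proof}
Put $|x|=d(x,V)$. Call a unit vector $\xi$ \emph{horizontal} if $f_\xi$ is minimal at $0$. Fix a
horizontal point $b_0\in T$, and let $Z$ be the compact set of horizontal $b\in T$ with
$f_b\in\{f_{b_0},f_{-b_0}\}$. For $b\in Z$ let
\[
B_b(x)=\lim_{t\to\infty}\bigl(d(x,V+tb)-t\bigr).
\]
This function is convex, $1$-Lipschitz, positively homogeneous and $V$-invariant.

We claim that $\{B_b(x):b\in Z\}$ is symmetric about $0$. Given $b$, take a line $c$ through $x$ with
$c(t)=p+tb$ for $t\gg0$, and write $c(t)=p'-tb'$ for $t\ll0$. By Lemma~\ref{integral}, $b'\in Z$. The
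function $B_b(c(t))+t$ is convex and nondecreasing, and equals $-D(b)(p)$ for large $t$. So it is
constant. Likewise $B_{b'}(c(t))-t=-D(b')(p')$. Shrinking $c$ by homotheties gives a parallel line
through $0$. Its time shifts have constant distance from $c$, so $\|p-hb\|=\|p'+hb'\|$ for all $h$.
Letting $h\to\infty$ and using smoothness, we get $-D(b)(p)=D(b')(p')$. Thus $B_b(x)+B_{b'}(x)=0$.

Let $m(x)=\sup_{b\in Z}|B_b(x)|$. If $x,y\notin V$ and $[x,y]$ meets $V$, convexity gives
$B_b(x)/|x|+B_b(y)/|y|\ge0$. By the claim, $m(x)/|x|=m(y)/|y|$. Since $V$ is sharp, there is a horizontal
point $a$, independent of $b_0$, near which $m/|\cdot|$ is a constant $\kappa$. Moving from $a$ a small
distance $\epsilon$ along the ray asymptotic to $b$ gives
\[
-B_b(a)+\epsilon\le\kappa(1+\epsilon).
\]
Taking the supremum over $b$, we find $\kappa=1$. Choose $b_n\in Z$ with $B_{b_n}(a)\to-1$ and
$b_n\to b$. On $[a,b_n]$ we have $\|\cdot\|\ge-B_{b_n}\ge1-o(1)$. So $[a,b]$ lies in the unit sphere, and
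strict convexity gives $a=b\in Z$.

As $b_0$ was arbitrary, $f_b\in\{f_a,f_{-a}\}$ for all horizontal $b\in T$. The same holds for each
horizontal $\xi\in P_\sigma$, by Lemma~\ref{integral} applied to a ray starting inside $\sigma$ with
velocity $\xi$.

If $f_a=f_{-a}$, all these functions are even. So the horizontal vectors lie in the linear space
$U_\sigma=\bigcap_{0\ne v\in V}\ker D(v)$, which meets $V$ trivially. Hence $U_\sigma$ is a complement of
$V$ consisting of their multiples, and $O=V+\R a$ works.

If $f_a\ne f_{-a}$, the sphere of horizontal vectors in each $P_\sigma$ is disconnected. So all maximal
cells are half-spaces bounded by $V$. By Lemma~\ref{integral} the horizontal points $b,b'$ of two of them
satisfy $f_{b'}=f_{-b}\neq f_b$. So there are exactly two, and they form a normed space.
\end{proof}

\subsection{A Splitting Lemma}

A \emph{translation} of a Busemann cone is a one-parameter group of isometries whose orbits are lines. In
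each maximal cell it is generated by a constant vector $\xi$. It identifies the cone with its tangent cone
at another point of the orbit of $0$, whose smallest face contains $\xi$. So Lemma~\ref{integral} applies
to translations. Letting $t\to\infty$ in $f_\eta(t\xi)$ shows that $\eta\mapsto D(\xi)(\eta)$ is a well
defined affine function on the cone.

\begin{lemma}[Translations]\label{translate}
Suppose $V$ is not sharp. Let $\xi$ be a unit vector field on a connected finite cover $\Omega$ of
$T\setminus V$, which near each point generates a translation of the tangent cone. Then $\xi$ descends to
$T\setminus V$ and generates a translation of $T$.
\end{lemma}

\begin{proof}
The function $\varphi(y)=D(\xi)(y)$ is locally affine on $\Omega$. For Baire generic $x\in T$, the
geodesics from $x$ to a dense set of points avoid $V$, and distinct values of $\xi$ over $x$ give distinct
values of $\varphi$. For $\omega\in\Omega$, follow the geodesic toward $x$ for a short time, and let
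$\beta(\omega)$ be the value obtained by extrapolating $\varphi$ affinely all the way to $x$. Then $\beta$
is continuous. On a dense set it equals one of the finitely many values of $\varphi$ over $x$. So $\beta$ is
constant. Since $\beta=\varphi$ over $x$, the field $\xi$ descends.

As $V$ is not sharp, $\varphi$ extends to an affine function on $T$, with $|\varphi|\le\|\cdot\|$. By
strict convexity there is at most one unit point with $\varphi=1$, and at most one with $\varphi=-1$. The
flow lines are geodesics. Those running into $V$ lie in the nowhere dense sets $\sigma\cap(V+\R\xi)$. All
others are lines asymptotic to the rays through these two unit points, so any two stay at constant
distance. Thus the flow is isometric on a dense set, and extends to $T$.
\end{proof}

We call a block $U\subset P_\sigma$ \emph{admissible} in either of two settings.
\begin{itemize}
\item[(I)] $U$ is an isolated module whose complement $W$ does not contain $V$.
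\item[(II)] Every $P_\sigma$ is an $\ell^p_n$ for one fixed $p\ne2$, a vector $0\ne x\in V$ is fixed, and
$U$ is the smallest coordinate subspace containing $x$.
\end{itemize}

\begin{Thm}[Splitting Lemma]\label{split}
In either setting, each admissible block belongs to a splitting of $T$ all of whose blocks are admissible.
\end{Thm}

\begin{proof}
We use induction on the number of cells. The claim is clear if $T$ is a normed space.

{\bf Case 1: $V$ is sharp.} The block $U$ does not overlap $U_\sigma$ and is not contained in it. So
$U_\sigma\perp U$ or $U_\sigma\subsetneq U$. Thus $U$ corresponds to a block of $O$, and hence to a block
in every maximal cell. These blocks are admissible; in setting (I) this is Lemma~\ref{isolated}(1). They
all equal $U\subset V$, or they all have the complement $W\subset V$. Apply Lemma~\ref{flatfactor}.

Now suppose $V$ is not sharp. By induction, an admissible block of a cell containing $y\notin V$ belongs to
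a unique splitting of $T_y$. Translation by $v\in V$ preserves this splitting, so it acts on the factors by
translations $v_U$ and $v_W$, possibly trivial. In particular $\|v_U\|$ is the same in all cells, and all
blocks of the splitting are admissible in $T$. The germs of these splittings therefore form a finite cover
of $T\setminus V$. Let $\Omega$ be the component containing the given block.

{\bf Case 2: $v_U\notin V$ for some $v\in V$.} By Lemma~\ref{translate}, $v_U$ generates a translation of
$T$. It moves $0$ to a point $y\notin V$, and its flow on $\Omega$ preserves the local splittings. So the
required splitting is the pullback of a splitting of $T_y$.

{\bf Case 3: $v_U\in V$ for all $v\in V$.} Then all blocks arising from $\Omega$ contain a common nonzero
vector of $V$, so those in one cell are nested. By ($*$), an inclusion between the blocks of two splittings
persists in all cells. The smallest block thus gives a section, and $\Omega=T\setminus V$.

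Homotheties of $T$ preserve the local splittings. Letting them act on the second factor only, we get a flow
$h_s$, $s>0$. Within a cell it is given by $y\mapsto y_U+sy_W$. It preserves the distance from $y_U$ to $V$
and multiplies the distance from $y_W$ to $V$ by $s$. So it is complete on $T\setminus V$, and it extends
continuously to $T$. It takes geodesics avoiding $V$ to local geodesics. Since $V$ is not sharp, $h_s$ is
affine.

As $s\to0$, the maps $h_s$ converge to a piecewise linear affine retraction $p$ onto $A=\{y_W=0\}$. In the
same way we get a retraction $q$ onto $C=\{y_U=0\}$. They preserve the speeds of the $U$- and
$W$-components, respectively. So $(p,q)\colon T\to A\times C$ collapses no geodesic and is injective. Its
image contains $A\times\{0\}$ and $\{0\}\times C$, and is closed under midpoints and homotheties. So it is
surjective, and gives the splitting.
\end{proof}

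\subsection{Stars}

Near the apex, an isolated module gives a product decomposition of only part of the cone.

\begin{lemma}[Star Lemma]\label{star}
Suppose $V=0$ and some $P_\sigma$ has a proper isolated module. Then there are convex Busemann subcones
$A,C\neq\{0\}$ and a union $S$ of maximal cells, piecewise linearly identified with $A\times C$, such that:
\begin{enumerate}
\item $A\setminus\{0\}$ is connected, and the maximal cells of $A$ have dimension at least two;
\item $S^\circ=(A\setminus\{0\})\times C$ is open in $T$, and near each of its points the product structure
is a splitting;
\item the norm of a tangent vector $(\alpha,\gamma)$ of $S$ depends only on $\|\alpha\|$ and $\gamma$;
\item for each line $L\subset A$ through $0$, the set $T_L=(T\setminus S^\circ)\cup(L\times C)$ is a convex
Busemann subcone.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{split}, an isolated module $U$ of a cell containing $y$ determines a splitting of $T_y$
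whenever $y_U\ne0$. Let $\Omega$ be the component of the space of these germs which contains the given
module. The map $\Omega\to T$ is a local homeomorphism. It is proper on each set
$\{\|y_U\|\ge\epsilon\}$, since there are finitely many cells and isolated modules.

So the flow $h_s$ from the previous proof is complete on $\Omega$. It contracts $\Omega$ onto the connected
set $A^\circ=\{y_W=0\}$. Expanding the splittings near $A^\circ$ by $h_s$, we see that $\Omega$ is a bundle
over $A^\circ$. Its fiber is a Busemann cone $C$, and its transition maps are locally constant isometries.
Since local geodesics are geodesics, the fiber over $z$ maps to $T$ by an isometric embedding $i_z$.

Moving $z$ along a path of length $l$ moves $i_z$ by at most $l$. So $i_{sz}$ converges to an isometric
embedding $i_0$ as $s\to0$. Any path in $A^\circ$ becomes short when scaled. Hence $i_0$ is independent of
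$z$, and the bundle has trivial monodromy. With $A=A^\circ\cup\{0\}$ we get a proper map $A\times C\to T$.

By ($*$), two fibers whose images meet have the same image. Only the image of $i_0$ contains $0$, so it is
disjoint from the others. If $\Omega\to T$ were not injective, there would be two germs over an interior
point of a maximal cell. Their fibers have the same image, so they have the same $W$ and coincide. Thus
$A\times C$ embeds, with image $S$. If a maximal cell $\sigma$ meets $S^\circ$, then $\sigma\setminus W$ is
connected and lies in $S^\circ$. This gives (1) and (2). Part (3) holds in each cell, and then everywhere
because $A^\circ$ is connected.

The frontier of $S^\circ$ is $C$. A geodesic between $z,z'\in A^\circ$ which stays in $S^\circ$ has constant
$C$-component. One which meets $C$ has length at least $\|z\|+\|z'\|$, so it is the path through $0$. Hence
$A$ is convex. A segment of $A$ which is not radial never reaches $0$ when extended, so it extends to a line
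in $A$. By (1), radial segments are limits of these. So $A$ is geodesically complete.

Consider a geodesic with endpoints in $T_L$. On each maximal interval in $S^\circ$, its $A$-component is a
geodesic with endpoints in $L$. So $T_L$ is convex. Geodesics of $T_L$ clearly extend past points outside
$C$. Let $c$ end at $q\in C$, and extend it in $T$. On either side of $q$ the extension lies outside
$S^\circ$ or has radial $A$-component. If both sides lie in $S^\circ$, the two rays form a line, since
otherwise (3) would give a shortcut. So near $q$ the extension lies in some $T_{L'}$. By (3) there is an
isometry $T_{L'}\to T_L$ fixing the last piece of $c$. Thus $T_L$ is geodesically complete.
\end{proof}

\section{The CAT(0) Metric}

\subsection{Matching the Euclidean Norms}

Let $X$ be as in the Main Theorem.

\begin{lemma}\label{match}
If two maximal cells $\sigma,\tau$ share a face $F$, then $E_{P_\sigma}$ and $E_{P_\tau}$ agree on $F$. If
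$\dim F\ge1$, then $P_\sigma$ and $P_\tau$ have the same skeleton.
\end{lemma}

\begin{proof}
We use downward induction on $\dim F$. Let $T$ be the tangent cone at an interior point of $F$. If its
smallest face is sharp, apply Lemmas~\ref{sharp} and~\ref{euclid}. Otherwise $T\setminus V$ is connected. Then
$\sigma$ and $\tau$ are joined by a chain of maximal cells in which neighbors share a face larger than $F$.
\end{proof}

So these norms define a Euclidean polyhedron $X_E$. In particular each Busemann cone $T$ has a Euclidean
version $T_E$. We first show that $T_E$ is CAT(0) in two special cases.

\begin{prop}\label{round}
Suppose all proper modules of all $P_\sigma$ are Euclidean. Then $T_E$ is CAT(0). If $V\ne0$, it has the same
geodesics as $T$. If $V=0$, it has the same unparametrized geodesics.
\end{prop}

\begin{proof}
We use induction on the number of cells, and may assume that $T$ is not a normed space. Away from $V$, the
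cone $T_E$ is locally CAT(0) and has the same local geodesics as $T$. If $T_E$ were not CAT(0), the link of
$V$ would contain an isometrically embedded circle of length less than $2\pi$
\cite[Theorem~II.5.4]{BH}. The cone over it would contain two distinct geodesics with the same endpoints,
both avoiding $V$. These would be geodesics of $T$, which is impossible.

Hence a geodesic of either metric which avoids $V$ is a geodesic of the other. This settles the case $V=0$,
and by continuity the case where $V$ is not sharp. If $V\ne0$ is sharp, Lemmas~\ref{sharp}
and~\ref{flatfactor} give a splitting $T=Y\times V$, where the cells of $Y$ are Euclidean. By
Lemma~\ref{euclid}, $T_E$ is the metric product of a rescaling of $Y$ with a Euclidean space. So again the
geodesics agree.
\end{proof}

\subsection{Cones With $\ell^p$ Norms}

A finite poset with least element $0$ is a \emph{modular semilattice} if any two elements have a meet, each
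interval $[0,t]$ is a modular lattice, and any three elements with pairwise upper bounds have a common upper
bound. Its \emph{orthoscheme complex} is its order complex, with each maximal chain realized as a Euclidean
simplex with vertices $0,e_1,e_1+e_2,\dots,e_1+\dots+e_n$.

\begin{Thm}[Hirai \cite{Hir}]\label{hirai}
The orthoscheme complex of a modular semilattice is CAT(0).
\end{Thm}

\begin{prop}\label{lp}
Suppose every $P_\sigma$ is an $\ell^p_n$ for one fixed $p\ne2$. Then $T_E$ is CAT(0).
\end{prop}

\begin{proof}
The \emph{coordinates} of a point $x$ are the absolute values of its nonzero entries, counted with
multiplicity. They do not depend on the cell, by the argument of Lemma~\ref{match}. A \emph{level vector} of
$x$ has entries $\operatorname{sign}(x_i)$ where $|x_i|\ge\lambda$ and $0$ elsewhere, for some $\lambda>0$.

{\bf Step 1: a poset.} If $x\in V$, each nonzero combination $\xi$ of its level vectors generates a translation
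of $T$. This follows by induction on the number of cells. It is clear for a normed space. Otherwise, if $V$ is
sharp, then $\xi\in V$ by the list of blocks of $\ell^p_n$. If $V$ is not sharp, use Lemma~\ref{translate}.

Apply this to all tangent cones. The points whose ordered coordinates have a given pattern of multiplicities
then form a locally convex flat manifold. The coordinates map it properly and locally isometrically onto an open
face of a chamber $x_1\ge\dots\ge x_n\ge0$. So each component is a convex copy of that face. These components
divide $T$ into simplicial cones, spanned by points all of whose coordinates equal $1$.

Let $\cP$ be the finite set of these points together with $0$, and let $r(t)$ be the number of coordinates of
$t$. Write $s<t$ if $r(s)<r(t)$ and the two lie in a common simplicial cone. For $t\ne0$,
Theorem~\ref{split} in setting (II) splits $T_t=A_t\times C_t$. The first factor records the simplices below
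$t$, and the second those above $t$. So any simplex with top vertex $t$ and any simplex with bottom vertex $t$
together span a simplex. It follows that $<$ is a partial order, and that the simplices are its chains. Thus
$T_E$ is the tangent cone at $0$ of the orthoscheme complex of $\cP$. It suffices to show that $\cP$ is a
modular semilattice. Note that $C_t$ is a cone of the same kind as $T$, with poset $\cP_{\ge t}$.

{\bf Step 2: coordinates along geodesics.} For any $x\ne0$ we have the splitting $T_x=A_x\times C_x$. In the
cells of $A_x$, choose signs so that the entries of $x$ are positive. Along a geodesic of $A_x$, the unordered
entries are then given by affine functions. We again use induction on the number of cells. Every face of $A_x$
contains $x$, so a sharp one has codimension one in its maximal cells, and any two of these cells form a copy of
$\ell^p_n$. At a face which is not sharp we take limits.

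The $C_x$-component of a geodesic through $x$ is radial on either side of $x$. Therefore, along any geodesic of
$T$, the coordinates are the positive values of a finite list of affine functions.

{\bf Step 3: joins and modularity.} The union $K_t$ of the simplicial cones with top vertex $t$ is identified
with the subset of $A_t$ where all entries are nonnegative. That subset is convex by Step~2. Near a point $x$
where all these entries are positive, $K_t$ is the leaf $A_x$. So such geodesics of $A_t$ are geodesics of $T$,
and by continuity $K_t$ is convex in $T$.

Let $a,b\le t$. Along the segment from $a$ to $b$, the entries in $K_t$ are affine with end values in
$\{0,1\}$. So its midpoint is $(m+j)/2$, where
\[
m\le a,b\le j\le t,\qquad r(m)+r(j)=r(a)+r(b).
\]
Since $j$ does not depend on $t$, it is the join $a\vee b$. Hence meets exist as well. Repeating the argument in
$\cP_{\ge a\wedge b}$ gives $r(a\wedge b)+r(a\vee b)=r(a)+r(b)$. So all intervals $[0,t]$ are modular.

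{\bf Step 4: triples.} First let $a\ne c$ have rank one, and suppose the segment between them avoids $0$. Each
affine function of Step~2 which is positive somewhere on the segment is positive at an endpoint. So there are
two of them, and both are positive on some interval. Over the largest such interval, the top vertex of the
simplicial cone containing the point is constant. It is an upper bound for $a$ and $c$. Thus rank one elements
without an upper bound are joined through $0$.

Suppose $a,b,c$ have pairwise upper bounds but no common one. Choose such a triple, among all cones of the
present kind, with $r(a)+r(b)+r(c)$ minimal. If $0<a'<a$, then $a',b,c$ have an upper bound. So $a$,
$b\vee a'$ and $c\vee a'$ form a smaller counterexample in $\cP_{\ge a'}$. Hence $a,b,c$ have rank one.

The elements $a\vee b$ and $c\vee b$ have rank one and no upper bound in $\cP_{\ge b}$. So they span a line in
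$C_b$. The two quadrants spanned by $a,b$ and by $b,c$ therefore form a normed half-plane whose interior
segments are local geodesics. By continuity its boundary is a geodesic from $a$ to $c$ through $0$. But by
Step~3 the midpoint of $a$ and $c$ is $(a\vee c)/2\ne0$. This contradiction shows that $\cP$ is a modular
semilattice, and Theorem~\ref{hirai} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We show that $T_E$ is CAT(0) for every Busemann cone $T$. Call two maximal $k$-cells equivalent if they are
joined by a chain of maximal $k$-cells in which neighbors share a $(k-1)$-face. The number $n_k$ of classes does
not change under subdivision. We use induction on the sequence $(n_k)$, ordered lexicographically from the highest
dimension down. Subdivide so that $V=0$.

{\bf Case 1: no $P_\sigma$ has a proper isolated module.} The closure of a component of $T\setminus\{0\}$ is
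convex. It is a ray or, by the argument given for $A$ in Lemma~\ref{star}, a Busemann cone. Its maximal cells have
the same skeleton by Lemma~\ref{match}. By Lemma~\ref{isolated}(2), either they are all prime, or they are all of
the form $\ell^p_n$ with the same $p$. Proposition~\ref{round} or~\ref{lp} applies. So $T_E$ is a wedge of CAT(0)
spaces.

{\bf Case 2: some $P_\sigma$ has a proper isolated module.} Take $S=A\times C$ and $T_L$ from Lemma~\ref{star}.
We have $\dim A<\dim T$. Since $C$ has codimension at least two in each maximal cell of $S$, the set $S$ is a union
of equivalence classes. In $T_L$ these are replaced by cells of dimension less than $\dim S$. So $A_E$ and
$(T_L)_E$ are CAT(0) by induction.

The normed spaces of $L\times C$ are the collapses of those of $S$. By Lemma~\ref{euclid}(1), $T_E$ and $(T_L)_E$
induce the same Euclidean norms on $T_0=T\setminus S^\circ$, and in particular on $C$. Give $T_0$ and $C$ these
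norms. The same lemma shows that $L\times C\subset(T_L)_E$ is the metric product $\R\times C$, and that
$S\subset T_E$ is the metric product $\kappa A_E\times C$. Here $\kappa$ is the length in $(T_L)_E$ of a unit
vector of $L$.

For $t\ne0$ the slice $\{t\}\times C$ is closed, connected and locally convex in $(T_L)_E$, hence convex. Letting
$t\to0$, we see that $C$ is convex. A geodesic can leave and re-enter $T_0$ only through $C$, so $T_0$ is convex
too. Thus $T_E$ is obtained by gluing the CAT(0) spaces $T_0$ and $\kappa A_E\times C$ along the convex set $C$. It
is CAT(0) by Reshetnyak's theorem \cite[Theorem~II.11.1]{BH}. This completes the induction.

Hence $X_E$ is locally CAT(0). By Lemma~\ref{euclid} it is bi-Lipschitz to $X$, so it is complete and
contractible. It is CAT(0) by the Cartan--Hadamard theorem \cite[Theorem~II.4.1]{BH}.

Finally, let $g$ be an isometry of $X$. Each maximal cell $\sigma$ is locally covered by finitely many convex sets
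$\sigma\cap g^{-1}\tau$ with nonempty interior, where $\tau$ is a maximal cell. On each of them $g$ is given by an
isometry $P_\sigma\to P_\tau$. By naturality $g$ preserves Euclidean lengths. This proves Theorem~\ref{main}, and
Corollary~\ref{groups} follows. \qed

\begin{proof}[Proof of Theorem~\ref{finsler}]
Let $U$ be a proper module and $0\ne w\in W$. The Hessian of $\|\cdot\|^2$ at $w$ restricts to a positive definite
quadratic form on $U$ which depends only on $\|u\|$. So $U$ is Euclidean. Apply Proposition~\ref{round} to the
tangent cones of $X$.
\end{proof}

\subsection{Rank Rigidity}

We will use the theorem of Cavallucci, Lytchak and Stadler.

\begin{Thm}[{\cite[Theorem~A]{CLS}}]\label{cls}
Let $\Gamma$ act geometrically on a locally compact, geodesically complete CAT(0) space which is not a point. Then
the space contains a $\Gamma$-periodic line bounding no flat half-plane, or it is a symmetric space or Euclidean
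building of higher rank, or it is a nontrivial metric product.
\end{Thm}

To return from $X_E$ to $X$ we need one more lemma.

\begin{lemma}\label{back}
If $X_E$ is a Euclidean building, it has the same geodesics as $X$. If $X_E=X_1\times X_2$, then the slices are
convex in $X$, parallel slices have the same geodesics, and the geodesics of $X$ are the pairs of these.
\end{lemma}

\begin{proof}
Both statements are local, so we prove them for the tangent cones $T$.

For the first, use induction on the number of cells. If $V$ has codimension at most one, the claim follows from
Lemma~\ref{sharp}. Otherwise the link of $V$ in $T_E$ is connected of diameter $\pi$. So the geodesics of $T_E$
avoiding $V$ are dense, and by induction they are geodesics of $T$.

For the second, consider a translation of $T_E$. A generic orbit leaves a maximal cell only through a face of
codimension one shared by exactly two maximal cells. Near such a face $T$ is a normed space. So the translation
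preserves the norms of $T$. Replacing $T$ by the isometric cone $T_y$, with $y$ generic in the Euclidean de~Rham
factor of $T_E$, we may assume that this factor is $V$. Then the two factors of $T_E$ have the form
$T_i=V_i\times Y_i$ with $V=V_1\oplus V_2$. By induction on $\dim T-\dim V$, the statement holds near each point
outside $V$.

Suppose some $Y_i$ is a point. By Lemma~\ref{integral} it suffices to show that the orthogonal projection to $V$
is affine on $T$. Away from $V$ this holds by induction. It extends across $V$ by continuity if $V$ is not sharp,
and by Lemmas~\ref{sharp} and~\ref{flatfactor} if $V$ is sharp.

Suppose neither $Y_i$ is a point. A slice $T_1\times\{y\}$ with $y\notin V_2$ avoids $V$, so it is convex. Its
geodesics are locally independent of $y$. Letting $y\to0$ shows that they are those of $T_1\times\{0\}$. The same
holds for $T_2$. A pair of geodesics which avoids $V$ is a local geodesic of $T$. Any pair is a limit of such pairs:
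if one component lies in $V_i$, move it off $V_i$ parallel to itself, and otherwise shift the time of one
component slightly. So every pair is a geodesic, and by uniqueness there are no others.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rank}]
The complex $X$ has no free faces, so $X_E$ is geodesically complete \cite[Proposition~II.5.10]{BH}. Apply
Theorem~\ref{cls} to $X_E$. A polyhedral symmetric space is flat, and hence a product. So Lemma~\ref{back} gives
(2) or (3), unless some $g\in\Gamma$ has an axis in $X_E$ bounding no flat half-plane.

Such an axis is contracting \cite{BF}, and hence Morse: quasi-geodesics with endpoints on it stay uniformly close
to it. As the action is geometric, $g$ attains its minimal displacement in $X$, so it has an axis there. This axis
is at bounded distance from the first, and is Morse because the two metrics are bi-Lipschitz. The boundary of a
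normed half-plane is not Morse. This gives (1).
\end{proof}

\end{document}
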